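\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{MainLemma}[Theorem]{Main Lemma}
\newtheorem{MainClaim}[Theorem]{Main Claim}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Conclusion}[Theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Explanation}[Theorem]{Explanation}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\rest}{{\restriction}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
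\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Counting $\kappa$--resplendent models when $\lambda=\lambda^{<\kappa}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be regular and uncountable, and let $T$ be a complete first order
theory with $\kappa<\kappa(T)$. Shelah showed that $T$ has $2^\lambda$
non-isomorphic $\kappa$--resplendent models in each cardinality
$\lambda=\lambda^\kappa\ge 2^{|T|}$, and conjectured that
$\lambda=\lambda^{<\kappa}$ is enough. One has to add $\lambda>\kappa$.

We prove this for every unstable $T$ and every such $\lambda$. So the
conjecture is settled whenever $\kappa>|T|$, and in particular for countable
theories. For stable $T$ we prove it outside a set of singular cardinals below
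$2^{2^\kappa}$, which is empty unless $2^\kappa>\kappa^{+\kappa}$. In the new
stable cases none of the $2^\lambda$ models embeds elementarily into another.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Theorem 1.2 of Shelah \cite{Sh363} is a dichotomy for regular uncountable
$\kappa$. If $\kappa\ge\kappa(T)$, all $\kappa$--resplendent models of $T$ are
saturated. If $\kappa<\kappa(T)$, there are $2^\lambda$ of them, up to
isomorphism, in each cardinality $\lambda=\lambda^\kappa\ge2^{|T|}$. Resplendence
concerns only sequences of length $<\kappa$, so the natural assumption is
$\lambda=\lambda^{<\kappa}$. In the remark after his Main Lemma, Shelah
conjectures that this suffices for getting more than $\lambda$ models, and
points to \cite[\S2]{Sh309} for many values of $\lambda$. At the end of the
paper he expects the same for $2^\lambda$ models, and for pairwise non-embeddable
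ones. Our results on these questions are in Theorem \ref{main}.

The closest other result is \cite[Conclusion 3.25(2)]{E59}. For unstable
$T\subseteq T_1$ and $\lambda=\lambda^{<\kappa}\ge|T_1|+\kappa^+$, it gives
$2^\lambda$ reducts of models of $T_1$ which are $\kappa$--compact and
$\kappa$--homogeneous. A bracketed comment there says that strong homogeneity
can be obtained, and for suitable $T_1$ this would imply our unstable case. But
the comment refers to \cite[\S1]{Sh363}, where no such result is proved.

The new ingredients are two constructions:
\begin{enumerate}
\item[(A)] $\kappa$--resplendent models over a skeleton indexed by an arbitrary
linear order, such that each element cuts the skeleton in fewer than $\kappa$
places;
\item[(B)] for stable $T$, $\kappa$--resplendent models whose elements have
supports, such that few elements have a given support.
\end{enumerate}

Much is borrowed. Adding witnesses for resplendence in stages, and restoring
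indiscernibility by compactness and a finitary partition theorem, is the method
of \cite[\S2]{Sh363}. Our formulation of it follows the fixed point view of
Ramsey's theorem in \cite{KPT}. The invariants of linear orders in \ref{count}
are Shelah's, see \cite[VIII,\S3]{Shc}, \cite[\S3]{E59} and \cite{FS}; we include
a proof of the case we need. In \S4 we adapt to $\kappa+1$ levels the use of
club guessing and elementary submodels from \cite{Sh331} and \cite[III]{Shg}.
Stable systems of models, and \ref{push}, come from \cite[XII,\S2]{Shc}.

\begin{Notation}
Throughout, $\kappa$ is regular and uncountable, and $T$ is a complete first
order theory with vocabulary $\tau$. We put
$S^\chi_\kappa=\{\delta<\chi:\cf(\delta)=\kappa\}$. A \emph{ladder} on
$\delta\in S^\chi_\kappa$ is an increasing cofinal $\kappa$--sequence. The
reverse of a linear order $K$ is $K^*$, and $\Theta$ is a sufficiently large
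regular cardinal.
\end{Notation}

\begin{Definition}
1) $M$ is \emph{$\kappa$--resplendent} when, for each $\bar c\in{}^{\kappa>}M$
and each consistent $T'\supseteq{\rm Th}(M,\bar c)$ with fewer than $\kappa$ new
symbols, $(M,\bar c)$ expands to a model of $T'$.

2) For unstable $T$, $\kappa(T)=\infty$. For stable $T$, $\kappa<\kappa(T)$ means
that there are an increasing chain $\langle Z_i:i<\kappa\rangle$ and a finite
tuple $c$ such that each $\tp(c/Z_{i+1})$ forks over $Z_i$.
\end{Definition}

\begin{Definition}
$\lambda$ is \emph{exceptional} when for some cardinal $\chi$ with
$\kappa=\cf(\chi)<\chi<2^\kappa$ we have $\lambda=2^{<\chi}$, while
$2^\nu<\lambda$ for all $\nu<\chi$.
\end{Definition}

\section{The spectrum}

\begin{Theorem}\label{main}
Assume $\kappa<\kappa(T)$ and $\lambda=\lambda^{<\kappa}\ge2^{|T|}+\kappa^+$.
\begin{enumerate}
\item If $T$ is unstable, it has $2^\lambda$ pairwise non-isomorphic
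$\kappa$--resplendent models of cardinality $\lambda$.
\item The same holds if $T$ is stable and $\lambda$ is not exceptional.
\item If in (2) also $\lambda<\lambda^\kappa$, the models can be chosen so that
none embeds elementarily into another.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (1) is \ref{chain} together with \ref{count}. Part (3) is \ref{many}
together with \ref{exist}. Part (2) follows from (3) when
$\lambda<\lambda^\kappa$. When $\lambda=\lambda^\kappa$ it is the theorem of
\cite{Sh363} stated in \S0, which we use nowhere else.
\end{proof}

\begin{Remark}
1) We need $\lambda>\kappa$, since a $\kappa$--resplendent model of cardinality
$\kappa$ is saturated. Nor can we omit $\lambda=\lambda^{<\kappa}$: for stable
$T$ there is otherwise no $\kappa$--resplendent model of cardinality $\lambda$
at all, see \ref{need}.

2) A stable theory has $\kappa(T)\le|T|^+$. So for $\kappa>|T|$ part (1) is the
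whole conjecture on non-isomorphic models. For arbitrary $T$ that conjecture
holds at all $\lambda\ge2^{2^\kappa}$, and at all $\lambda>\kappa$ if
$2^\kappa<\kappa^{+\kappa}$.

3) We do not settle the case of stable $T$ and exceptional $\lambda$, and we
claim non-embeddability only as in \ref{main}(3).
\end{Remark}

\begin{Explanation}
A symbol witnessing resplendence over $\bar c$ depends on infinitely many points
of the skeleton, and Ramsey's theorem fails for infinite tuples. We therefore
ask for indiscernibility only under maps which, finitely many at a time, can be
viewed as moving finitely many rigid blocks. Ramsey's theorem is then applied to
the blocks. This is set up in \S2, and used for linear orders in \S3 and for
trees in \S5. For trees it needs $\lambda$ to be bounded by a suitable power of
$2$. For larger $\lambda$ we use stability instead: in \S6 a union of iterated
ultrapowers is shown not to depend on the model one starts with, and so it has
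all the required expansions.
\end{Explanation}

\section{Invariant theories}

\begin{Definition}\label{frame}
1) A \emph{frame} on a set $L$ is a pair $(\cS,\cG)$. Here $\cS$ is an ideal of
subsets of $L$, and $\cG$ is a set of bijections between members of $\cS$ which
contains the identity maps and is closed under restriction and composition.

2) The frame is \emph{flexible} when the following holds. If $H\in\cS$ includes
the domains and ranges of $h_1,\dots,h_n\in\cG$, then there are $m<\omega$,
$r:H\to m$ and $\iota:H\times\omega\to L$ such that:
\begin{enumerate}
\item[(a)] for each strictly increasing $\pi:m\to\omega$, the map
$e_\pi(x)=\iota(x,\pi(r(x)))$ on $H$ belongs to $\cG$;
\item[(b)] for $x,y\in\Dom(h_k)$ we have $\iota(h_kx,\cdot)=\iota(x,\cdot)$, and
$r(x)\le r(y)$ iff $r(h_kx)\le r(h_ky)$.
\end{enumerate}

3) In a \emph{vocabulary over the frame}, each symbol $R$ has a support
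$\supp(R)\in\cS$. For $h\in\cG$ with $\supp(R)\subseteq\Dom(h)$ there is a symbol
$hR$ of the same kind and arity, with support $h[\supp(R)]$, depending only on
$h\rest\supp(R)$. Identity maps act trivially, and $(gh)R=g(hR)$. The symbols of
$\tau$ have empty support.

4) The support of a formula $\psi$ is the union of the supports of its symbols,
and $h\psi$ is defined symbol by symbol. A theory $\Gamma$ is \emph{invariant}
when $\psi\in\Gamma$ implies $h\psi\in\Gamma$, whenever $h\psi$ is defined.
\end{Definition}

\begin{Claim}\label{complete}
Over a flexible frame, every consistent invariant theory $\Gamma$ has an
invariant completion.
\end{Claim}

\begin{proof}
It suffices to show that $\Gamma$ is consistent with all the sentences
$\psi\leftrightarrow h\psi$. Take a finite $\Delta\subseteq\Gamma$ and finitely
many pairs $(\psi_k,h_k)$ with $\Dom(h_k)=\supp(\psi_k)$. Let $H\in\cS$ include
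all supports involved, let $m,r,\iota$ be as in \ref{frame}(2), and let
$N\models\Gamma$.

For each $k$, colour a strictly increasing $\pi':r[\Dom(h_k)]\to\omega$ by the
truth value in $N$ of $g\psi_k$, where $g(x)=\iota(x,\pi'(r(x)))$ on
$\Dom(h_k)$. (If $g\notin\cG$, use any colour.) By Ramsey's theorem some infinite
subset of $\omega$ is homogeneous for all these colourings. Let $\pi$ map $m$
increasingly into it. By (b), both $e_\pi\rest\Dom(h_k)$ and $e_\pi h_k$ are maps
$g$ as above with $\pi'$ into the homogeneous set. So
$N\models e_\pi\psi_k\leftrightarrow e_\pi h_k\psi_k$. Also
$N\models e_\pi\Delta$ by invariance. Interpreting each symbol $R$ with support
in $H$ as $(e_\pi R)^N$ gives the required model.
\end{proof}

\begin{MainClaim}\label{tower}
Let $\sigma\ge\kappa$ be regular, and let $(\cS_\alpha,\cG_\alpha)$ for
$\alpha<\sigma$ be flexible frames on $L$. Assume that for $\alpha<\beta$ we have
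$\cS_\alpha\subseteq\cS_\beta$, and that each $h\in\cG_\beta$ with domain in
$\cS_\alpha$ belongs to $\cG_\alpha$. Let $\Gamma\supseteq T$ be consistent and
invariant over the first frame.

Then there is an increasing chain of complete theories
$\Gamma_\alpha\supseteq\Gamma$, with $\Gamma_\alpha$ invariant over the
$\alpha$-th frame, such that:
\begin{enumerate}
\item[(a)] for $V\subseteq L$, the constants with support included in $V$ form,
modulo provable equality, a model $M_V$ of $T$ whose complete diagram is given
by $\bigcup_\alpha\Gamma_\alpha$;
\item[(b)] if $\cV\subseteq\bigcup_\alpha\cS_\alpha$ and any fewer than $\kappa$
members of $\cV$ are included in a member of $\cV$, then $\bigcup_{V\in\cV}M_V$
is $\kappa$--resplendent;
\item[(c)] if $\mu=\mu^{<\kappa}\ge2^{|T|}+\sigma$ and at most $\mu$ symbols of
$\Gamma$ have support included in $V$, the same is true for
$\bigcup_\alpha\Gamma_\alpha$.
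\end{enumerate}
\end{MainClaim}

\begin{proof}
Up to renaming, there are at most $2^{|T|}+2^{<\kappa}$ complete theories
$T'(\bar x)\supseteq T$ with a distinguished sequence $\bar x$ of fewer than
$\kappa$ constants and fewer than $\kappa$ other new symbols. Fix a list of them.

At stage $0$ we begin with $\Gamma$. At stage $\alpha>0$ we begin with
$\bigcup_{\beta<\alpha}\Gamma_\beta$, which is complete, and is invariant over the
$\alpha$-th frame by the assumption on the frames. We perform three operations,
the first only if $\alpha>0$.

First, consider each pair $(T',\bar c)$ where $T'$ is on the list, $\bar c$ is a
sequence of old constants whose $\tau$--type is the one $T'$ prescribes for
$\bar x$, and the union $H$ of their supports is in $\cS_\alpha$. For each other
new symbol $R$ of $T'$ add a symbol $R_{T',\bar c}$ with support $H$, and add the
resulting copy of $T'(\bar c)$. Put $hR_{T',\bar c}=R_{T',h\bar c}$. This makes
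sense because $\bar c$ and $h\bar c$ have the same $\tau$--type. The theory stays
invariant, and it is consistent by Robinson's consistency theorem.

Second, in $\omega$ steps add Henkin constants $c_\psi$ and their axioms, with
$\supp(c_\psi)=\supp(\psi)$ and $hc_\psi=c_{h\psi}$. Third, apply \ref{complete}
to get $\Gamma_\alpha$.

The Henkin constants give (a), and (c) follows by induction on $\alpha$. For
(b), a sequence $\bar c$ of fewer than $\kappa$ constants from the union has its
supports inside one $V\in\cV$. As $\sigma\ge\kappa$ is regular, $\bar c$ is
treated at some stage together with every appropriate $T'$. The symbols
$R_{T',\bar c}$ have support inside $V$. So the $M_W$ with $V\subseteq W\in\cV$
expand to an elementary directed system of models of $T'(\bar c)$.
\end{proof}

\section{Unstable theories}

\begin{Hypothesis}
$T$ is unstable and $\lambda=\lambda^{<\kappa}\ge2^{|T|}+\kappa^+$. Fix a formula
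defining an asymmetric relation $\prec$ on $n$--tuples which linearly orders an
infinite set in some model of $T$.
\end{Hypothesis}

\begin{Definition}
Let $\prec$ be any asymmetric relation on a set $Z$. A \emph{chain} is a set
$I\subseteq Z$, linearly ordered by $\prec$, such that for each $c\in Z$ there is
$H_c\in[I]^{<\kappa}$ for which the truth values of $c\prec x$ and of $x\prec c$
are constant on each convex subset of $I$ disjoint from $H_c$.
\end{Definition}

These are the weakly skeleton like sequences of \cite{E59}, \cite{FS}. A convex
subset of a chain is a chain, and a chain for $\prec$ is also one for $\succ$.

\begin{MainLemma}\label{chain}
For every linear order $I$ of cardinality $\lambda$ there is a
$\kappa$--resplendent $M\models T$ of cardinality $\lambda$ such that
$(M^n,\prec)$ has a chain isomorphic to $I$.
\end{MainLemma}

\begin{proof}
Order $L=\omega\times I$ lexicographically. Call $q$ the \emph{column} and $s$
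the \emph{label} of $(q,s)$. Let $\cS$ consist of the sets of cardinality
$<\kappa$ which meet finitely many columns. Let $\cG$ consist of the increasing
bijections between members of $\cS$ which change the labels of only finitely
many points.
\begin{enumerate}
\item[$(*)$] The frame $(\cS,\cG)$ is flexible.
\end{enumerate}

Let $H,h_1,\dots,h_n$ be given. Call $s\in I$ \emph{special} if it is the label
of $x$ or of $h_kx$ for some $k$ and some $x$ whose label $h_k$ changes. There
are finitely many special labels. For $h=h_k^{\pm1}$ and a column $q$ meeting
$H$, the partial function
\[ s\longmapsto\text{the column of }h(q,s) \]
is non-decreasing and has finite range. So we can divide $I$ into finitely many
convex pieces, such that each of these functions takes at most one value on each
piece, and each special label is a piece by itself.

The \emph{blocks} are the non-empty sets $H\cap(\{q\}\times C)$ with $C$ a piece.
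They are finitely many convex subsets of $H$. Let $r$ number them in increasing
order. Fix $s_0\in I$, and put
\[
\iota((q,s),p)=\begin{cases}(p,s_0)&\text{if $s$ is special,}\\
(p,s)&\text{otherwise.}\end{cases}
\]
Each $e_\pi$ sends distinct blocks to distinct columns in the right order. It
changes labels only on finitely many blocks, and these are singletons. So
$e_\pi\in\cG$.

The labels of $x$ and $h_kx$ are equal or both special, so
$\iota(h_kx,\cdot)=\iota(x,\cdot)$. Let $h=h_k^{\pm1}$ and let $x\ne y$ in
$\Dom(h)$ lie in one block. Their labels are not special, so $h$ keeps them, and
$hx,hy$ lie in one column. Hence $hx,hy$ lie in one block. As $h_k$ is
increasing, \ref{frame}(2)(b) follows. This proves $(*)$.

For $x\in L$ take an $n$--tuple $\bar a_x$ of constants with support $\{x\}$, and
put $h\bar a_x=\bar a_{hx}$. The theory
$\Gamma=T\cup\{\bar a_x\prec\bar a_y:x<y\}$ is consistent and invariant. Apply
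\ref{tower} with $\sigma=\kappa$ and with this frame at every stage. Then
$M=\bigcup_{V\in\cS}M_V$ is $\kappa$--resplendent of cardinality $\lambda$.

Let $c\in M^n$ be named by constants with total support $H$. If $s<s'$ and the
interval $[(0,s),(0,s')]$ misses $H$, the map fixing $H$ and sending $(0,s)$ to
$(0,s')$ is in $\cG$. So $\bar a_{(0,s)}$ and $\bar a_{(0,s')}$ have the same
type over $c$. Thus $\{\bar a_{(0,s)}:s\in I\}$ is a chain.
\end{proof}

\begin{Claim}[Shelah]\label{count}
There are linear orders $I_\xi$ $(\xi<2^\lambda)$ of cardinality $\lambda$ such
that any asymmetric relation on a set of cardinality $\lambda$ has chains
isomorphic to $I_\xi$ for at most $\lambda$ many $\xi$. Hence the models from
\ref{chain} have $2^\lambda$ isomorphism types.
\end{Claim}

\begin{proof}
Call two chains \emph{tied} if every large enough member of either one is
$\prec$ all large enough members of the other. Call two linear orders of
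cofinality $\ge\kappa$ \emph{incompatible} if they are never the order types of
tied chains.
\begin{enumerate}
\item[$(*)_1$] Orders of different cofinalities are incompatible.
\end{enumerate}
[Why? Let $I,I'$ be tied and $\cf(I)<\cf(I')$. Then there is a cofinal
$X\subseteq I$ such that each large $y\in I'$ satisfies $x\prec y$ for all
$x\in X$. But $y\prec x$ for large $x$.]
\begin{enumerate}
\item[$(*)_2$] Let $E+D$ and $E'+D'$ be chains, where $E,E',D^*,(D')^*$ have
cofinality $\ge\kappa$. Suppose that each small enough $z\in D$ has $y\prec z$
for cofinally many $y\in E'$, and symmetrically. Then $D,D'$ are tied for
$\succ$.
\end{enumerate}
[Why? The set $H_z$ for the second chain is bounded away from the cut $(E',D')$
on both sides. So $z'\prec z$ for all small $z'\in D'$.]
\begin{enumerate}
\item[$(*)_3$] Let $\chi>\kappa$ be regular and let $K_\delta,K'_\delta$ have
cofinality $\ge\kappa$. If $K_\delta,K'_\delta$ are incompatible for stationarily
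many $\delta\in S^\chi_\kappa$, then $\sum_{\delta<\chi}K_\delta^*$ and
$\sum_{\delta<\chi}(K'_\delta)^*$ are incompatible.
\end{enumerate}
[Why? Suppose the sums are tied chains, and choose a point in each summand. There
are $\delta_0$ and a club of $\delta$ such that, for $\delta_0\le\beta<\delta$,
the $\beta$-th chosen point of either chain is $\prec$ the whole $\delta$-th
summand of the other. Apply $(*)_2$ at such a $\delta$ in the stationary set.]

Split $S^\chi_\kappa$ into $\chi$ stationary sets, and on each of them let
$K_\delta$ be constantly $\kappa$ or constantly $\kappa^+$. (Unspecified summands
are always $\kappa$.) We get $2^\chi$ pairwise incompatible orders of cardinality
and cofinality $\chi$. For regular $\lambda$, call those with $\chi=\lambda$
$K_\xi$ $(\xi<2^\lambda)$. Put $K_{j,\xi}=K_\xi$ for $j<\lambda$, and
$I_\xi=\kappa+K_\xi^*$.

For singular $\lambda$, let $\langle\lambda_j:j<\cf(\lambda)\rangle$ be increasing
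and cofinal, with $\lambda_0>\kappa+\cf(\lambda)$. For each $j$, split
$S^{\lambda_j^+}_\kappa$ into $\cf(\lambda)$ stationary sets, and use on the $l$-th
one any of the $2^{\lambda_l^+}$ orders just found for $\lambda_l^+$. By $(*)_3$
we get $\prod_l2^{\lambda_l^+}=2^\lambda$ pairwise incompatible orders
$K_{j,\xi}$ of cardinality $\lambda$ and cofinality $\lambda_j^+$. Now split
$S^{\lambda_0^+}_\kappa$ into stationary sets $S_j$ $(j<\cf(\lambda))$, and let
$I_\xi=\sum_{\delta<\lambda_0^+}K_\delta^*$ where $K_\delta=K_{j,\xi}$ for
$\delta\in S_j$.

Given $(Z,\prec)$, write $Z$ as an increasing union of sets $B_j$
$(j<\cf(\lambda))$ with $|B_j|<\cf(K_{j,\xi})$. Suppose $I_\xi$ is a chain in $Z$.
Then for some $j$ it has a convex subset $E+K_{j,\xi}^*$ with $\cf(E)=\kappa$ and
$B_j\cap E$ cofinal in $E$. For regular $\lambda$ this is clear. For singular
$\lambda$, some $B_j$ meets unboundedly many summands, and we take
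$\delta\in S_j$ which is a limit of their indices.

As $|B_j|<\cf(K_{j,\xi})$, there is $z\in K_{j,\xi}^*$ such that all smaller
members of $K_{j,\xi}^*$ are related to $B_j$ just as $z$ is. If $\xi,\xi'$ give
the same pair $(j,z)$, then $(*)_2$ shows that $K_{j,\xi},K_{j,\xi'}$ are not
incompatible, so $\xi=\xi'$. There are only $\lambda$ such pairs.
\end{proof}

\section{Stable theories: thin models}

\begin{Hypothesis}
From now on $T$ is stable and $\kappa<\kappa(T)$, so $\kappa\le|T|$. We use
imaginaries, and $\acl$ means $\acl^\eq$. We write $A\ind{C}B$ for forking
independence, and use its standard properties freely.
\end{Hypothesis}

\begin{Claim}\label{funct}
There are a finite tuple $a$ and $\emptyset$--definable functions $F_i$
$(i<\kappa)$ such that the imaginaries $b_i=F_i(a)$ satisfy
$b_i\notin\acl(b_j:j<i)$.
\end{Claim}

\begin{proof}
Take $c$ and $Z_i$ witnessing $\kappa<\kappa(T)$. The canonical base of the strong
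type of $c$ over $\bigcup_iZ_i$ is included in $\bigcup_i\acl(Z_i)$, but in no
single $\acl(Z_i)$. As $\kappa$ is regular, we can choose $b_i$ in it with
$b_i\notin\acl(b_j:j<i)$. The canonical base is definable from a Morley sequence
of length $\omega$. As $\kappa$ is uncountable, $\kappa$ of the $b_i$ are
definable from one finite part $a$ of this sequence.
\end{proof}

Fix $a,F_i,b_i$ as in \ref{funct}.

\begin{Claim}\label{need}
If $M\models T$ is $\kappa$--resplendent of cardinality $\lambda$, then
$\lambda^{<\kappa}=\lambda$.
\end{Claim}

\begin{proof}
$M$ is $\kappa$--saturated. Let $\langle b'_j:j<i\rangle$ in $M^\eq$ have the type
of $\langle b_j:j<i\rangle$. It is consistent to add functions
$x\mapsto a'(x)$ such that $a'(x)$ realizes $\tp(a)$, $F_j(a'(x))=b'_j$ for $j<i$,
and $x\mapsto F_i(a'(x))$ is one-to-one. So there are $\lambda$ choices for the
next term $b'_i$. Hence for $\nu<\kappa$ there are $\lambda^\nu$ copies of
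$\langle b_j:j<\nu\rangle$ in $M^\eq$. Each is $\langle F_j(a'):j<\nu\rangle$ for
some finite tuple $a'$ from $M$.
\end{proof}

\begin{Definition}\label{thin}
Let $\lambda=\lambda^{<\kappa}$, $J\subseteq{}^\kappa\lambda$ and $|J|\le\lambda$.

1) For a sequence $\nu$ let $[\nu]$ be the set of its initial segments, including
$\nu$. A \emph{$J$--set} is a union of fewer than $\kappa$ sets $[\nu]$ with
$\nu\in J\cup{}^{\kappa>}\lambda$. The intersection of two $J$--sets is a
$J$--set.

2) A \emph{$\vartheta$--thin model for $J$} is a $\kappa$--resplendent
$M\models T$ of cardinality $\lambda$, written as the union of an increasing
family of elementary submodels $M_V$ indexed by the $J$--sets, such that:
\begin{enumerate}
\item[(a)] there are $b_t\in M^\eq$ for $t\in{}^{i+1}\lambda$, $i<\kappa$, distinct
for distinct $t$ of the same length, and tuples $a_\eta$ in $M$ for $\eta\in J$,
with $F_i(a_\eta)=b_{\eta\rest(i+1)}$;
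\item[(b)] for each $J$--set $R$, the set
$\Ker(R)=\bigcup\{M_V^\eq\cap M_W^\eq:V\cap W=R\}$ has cardinality
$\le\vartheta$.
\end{enumerate}
\end{Definition}

We need the following form of Shelah's club guessing.

\begin{Claim}\label{guess}
Let $\mu\ge\kappa$, $\chi=\mu^{++}$, and let $S\subseteq S^\chi_\kappa$ be
stationary. Order $\kappa\times\mu$ lexicographically. There are $S'\subseteq S$
and increasing cofinal maps $c_\delta:\kappa\times\mu\to\delta$ $(\delta\in S')$,
with values of cofinality $\kappa$, such that every club of $\chi$ includes the
range of some $c_\delta$.
\end{Claim}

\begin{proof}
Call a subset of $\delta$ \emph{rich} if it includes the range of such a map. For
every club $E$ there is $\delta\in S$ with $E\cap\delta$ rich. Write each $\delta$
as an increasing union of sets $d_{\delta,\beta}$ $(\beta<\mu^+)$ of cardinality
$\le\mu$. There is $\beta$ such that for every club $E$ some
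$E\cap d_{\delta,\beta}$ with $\delta\in S$ is rich; otherwise intersect $\mu^+$
counterexamples. Put $d_\delta=d_{\delta,\beta}$.

There is a club $E_*$ such that every club includes a rich set of the form
$E_*\cap d_\delta$, $\delta\in S$. Otherwise choose a decreasing continuous
sequence of clubs $E_\gamma$ $(\gamma\le\mu^+)$ with $E_{\gamma+1}$ a
counterexample for $E_\gamma$, and take $\delta\in S$ with
$E_{\mu^+}\cap d_\delta$ rich. Then $E_\gamma\cap d_\delta$ strictly decreases
$\mu^+$ times, which is impossible. Now choose $c_\delta$ inside
$E_*\cap d_\delta$ whenever this set is rich.
\end{proof}

\begin{MainClaim}\label{many}
Assume $2^\kappa\le\vartheta=\vartheta^{<\kappa}<\lambda=\lambda^{<\kappa}
<\lambda^\kappa$, and that every $J$ as in \ref{thin} has a $\vartheta$--thin
model. Then $T$ has $2^\lambda$ $\kappa$--resplendent models of cardinality
$\lambda$, none elementarily embeddable into another.
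\end{MainClaim}

\begin{proof}
\underline{Stage A: the trees.}
Suppose $\rho^\kappa\ge\lambda$ for some $\rho<\lambda$, and take the least such
$\rho$. Then $\rho^\kappa=\lambda^\kappa>\lambda$, $\rho>2^\kappa$, and
$\nu^\kappa<\rho$ for $\nu<\rho$. So $\cf(\rho)\le\kappa$ and
$\rho^\kappa=\rho^{\cf(\rho)}$. As $\lambda^{<\kappa}=\lambda$, we get
$\cf(\rho)=\kappa$ and $\rho^{<\kappa}=\rho$. Then $\mu=\rho+\vartheta$ satisfies
$\mu=\mu^{<\kappa}<\lambda\le\mu^\kappa$, and we are in Case 1 or Case 2 below. If
there is no such $\rho$, we are in Case 3.

Identify $\lambda\times\lambda$ with $\lambda$, and write $\xi*x$ for
$\langle(\xi,x(i)):i<\kappa\rangle$. For each $\xi<\lambda$ we define a cardinal
$\chi_\xi\le\lambda$ and a set $J_\xi$ of at most $\lambda$ sequences $\xi*x$, each
$x$ being a ladder on an ordinal below $\chi_\xi$. Fix a ladder $\ell_\delta$ on
each $\delta\in S^\lambda_\kappa$.

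\emph{Case 1: $\lambda=\mu^+$.} Let $\chi_\xi=\lambda$, and let
$S_\xi\subseteq S^\lambda_\kappa$ be disjoint stationary sets. Use all cofinal
subsequences $x$ of the $\ell_\delta$ with $\delta\in S_\xi$.

\emph{Case 2: $\mu^{++}\le\lambda\le\mu^\kappa$.} Let $\chi_\xi=\mu^{++}$, and take
$\langle c_\delta:\delta\in S'\rangle$ from \ref{guess}. By coding initial
segments, find $e_\xi\in{}^\kappa\mu$ $(\xi<\lambda)$, any two of which agree in
fewer than $\kappa$ places. Use $x(i)=c_\delta(i,e_\xi(i))$ for $\delta\in S'$.

\emph{Case 3: $\cf(\lambda)=\kappa$, and $\nu^\kappa<\lambda$ for all
$\nu<\lambda$.} Choose $\mu_j=\mu_j^\kappa>\vartheta$ $(j<\kappa)$ cofinal in
$\lambda$, with $\mu_k^{++}<\mu_j$ for $k<j$. Let $j(\xi)$ be the least $j$ with
$\xi<\mu_j$, and let $\chi_\xi=\mu_{j(\xi)}^{++}$. Choose pairwise disjoint sets
$S_\xi\subseteq S^{\chi_\xi}_\kappa$ $(\xi<\lambda)$, each carrying a sequence
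$\langle c_\delta:\delta\in S_\xi\rangle$ as in the conclusion of \ref{guess}.
Also choose disjoint stationary $S^j\subseteq S^{\vartheta^+}_\kappa$
$(j<\kappa)$. Use $x(i)=c_\delta(i,e(i))$, where $\delta\in S_\xi$ and $e$ is a
cofinal subsequence of some $\ell_\varepsilon$ with $\varepsilon\in S^{j(\xi)}$.

For $w\subseteq\lambda$ take a $\vartheta$--thin model for
$J(w)=\bigcup_{\xi\in w}J_\xi$. There are $2^\lambda$ pairwise incomparable
subsets of $\lambda$. So it suffices to get a contradiction from
$\xi\in w\setminus w'$ and an elementary embedding $f$ of the model $M$ for $w$
into the model $M'$ for $w'$.

\underline{Stage B: bad branches.}
Choose $J(w')$--sets $s(t)$ with $f(b_t)\in(M'_{s(t)})^\eq$. In all cases
$\chi_\xi=\partial^+$, where $\partial=\partial^{<\kappa}\ge\vartheta$. Take a
continuous chain of $N_\alpha\prec\cH(\Theta)$ $(\alpha<\chi_\xi)$ of cardinality
$\partial$ such that $\partial+1\subseteq N_0$, all the objects above belong to
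$N_0$, $N_\alpha\in N_{\alpha+1}$, and $N_{\alpha+1}$ is closed under sequences of
length $<\kappa$. Then $N_\alpha$ is also so closed when $\cf(\alpha)=\kappa$. Let
$E$ be the club of $\alpha$ with $N_\alpha\cap\chi_\xi=\alpha$.

In Stage C we shall choose $\eta=\xi*x\in J_\xi$ with $\delta=\sup x\in E$, and a
ladder $\langle\alpha_i:i<\kappa\rangle$ on $\delta$, such that $N_{\alpha_i}$ is
closed under sequences of length $<\kappa$ and
$\eta\rest(i+1)\in N_{\alpha_{i+1}}\setminus N_{\alpha_i}$. Given these, put
\[ u_i=s(\eta\rest(i+1))\setminus N_{\alpha_i}. \]
The $u_i$ are pairwise disjoint subsets of $N_\delta$. Call $\nu\in J(w')$
\emph{bad} if $[\nu]$ meets $\kappa$ of them.
\begin{enumerate}
\item[$(*)_1$] There is a bad $\nu$.
\end{enumerate}
[Why? Let $f(a_\eta)$ lie in $M'_Y$. For $t=\eta\rest(i+1)$ we have
$f(b_t)=F_i(f(a_\eta))\in\Ker(Y\cap s(t))$. Suppose $Y\cap u_i=\emptyset$. Then the
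$J(w')$--set $Y\cap s(t)$ is generated by fewer than $\kappa$ members of
$N_{\alpha_i}$, so it belongs to $N_{\alpha_i}$. By thinness
$f(b_t)\in N_{\alpha_i}$, so $t\in N_{\alpha_i}$, which is false. Thus $Y$ meets
every $u_i$. Now use the regularity of $\kappa$.]
\begin{enumerate}
\item[$(*)_2$] Let $\nu=\zeta*y$ be bad and $\gamma=\sup y$. Then $\zeta$ and all
$y(k)$ are in $N_\delta$, but $\gamma\notin N_\delta$. So if
$\chi_\zeta\le\chi_\xi$ then $\gamma=\delta$.
\end{enumerate}
[Why? Arbitrarily long proper initial segments of $\nu$ are in $N_\delta$. At most
$\partial$ members of $J_\zeta$ come from ladders on $\gamma$. So
$\gamma\in N_\delta$ would give $\nu\in N_\delta$, and then
$[\nu]\subseteq N_{\alpha_i}$ for all large $i$.]

\underline{Stage C: choosing $\eta$.}
Below, $\nu=\zeta*y$ is bad and $\gamma=\sup y$. Note that $\zeta\ne\xi$.

\emph{Case 1.} Take $\delta\in S_\xi\cap E$. Choose recursively successor ordinals
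$\alpha_i$, increasing to $\delta$, with $x\rest i\in N_{\alpha_i}$, and terms
$x(i)\notin N_{\alpha_i}$ of $\ell_\delta$. By $(*)_2$, $\delta\in S_\zeta$, a
contradiction.

\emph{Case 2.} Take $\delta$ such that $c_\delta$ maps into $E$. This determines
$x$; let $\alpha_i=x(i)$. By $(*)_2$, $y(k)=c_\delta(k,e_\zeta(k))$. Let $i$ be so
large that $\zeta\in N_{x(i)}$, and put $p=c_\delta(i,e_\xi(i)+1)$. Then
$u_i\subseteq N_p\setminus N_{x(i)}$. So if $[\nu]$ meets $u_i$, some $y(k)$ lies in
$[x(i),p)$, and hence $e_\zeta(i)=e_\xi(i)$. This happens for fewer than $\kappa$
many $i$, a contradiction.

\emph{Case 3.} Take $\delta\in S_\xi$ such that $c_\delta$ maps into $E$. Take a
second chain $Q_\varepsilon\prec\cH(\Theta)$ $(\varepsilon<\vartheta^+)$ like the
first, with $\vartheta$ in place of $\partial$ and with
$\langle N_\alpha:\alpha\le\delta\rangle\in Q_0$. Fix $\varepsilon\in S^{j(\xi)}$
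with $Q_\varepsilon\cap\vartheta^+=\varepsilon$. Choose recursively successor
ordinals $\varepsilon_i$, increasing to $\varepsilon$, with
$e\rest i\in Q_{\varepsilon_i}$, and terms $e(i)\notin Q_{\varepsilon_i}$ of
$\ell_\varepsilon$. Let $\alpha_i=x(i)=c_\delta(i,e(i))$. Then
$u_i\subseteq Q_\varepsilon$. The sets
\[
s\bigl((\eta\rest i)^\frown\langle(\xi,c_\delta(i,\beta))\rangle\bigr)
\setminus N_{c_\delta(i,\beta)}\qquad(\beta<\vartheta^+)
\]
are pairwise disjoint, as the $\beta$-th is included in
$N_{c_\delta(i,\beta+1)}$. Their sequence is in $Q_{\varepsilon_i}$, and $u_i$ is
the one with index $e(i)\notin Q_{\varepsilon_i}$. Therefore
$u_i\cap Q_{\varepsilon_i}=\emptyset$. It follows that $\zeta$ and all $y(k)$ are in
$Q_\varepsilon$, while $\nu\notin Q_\varepsilon$.

Since $S_\zeta\cap S_\xi=\emptyset$, $(*)_2$ gives $j(\zeta)>j(\xi)$. Let
$\gamma^*$ be the least ordinal of $N_\delta$ above $\gamma$, and choose
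$\alpha=\alpha_i$ with $\gamma^*\in N_\alpha$. The ordinal
$\sup(N_\alpha\cap\gamma^*)$ is at most $\gamma$ and lies in $N_\delta$, so it is
below some $y(k)$. Then $\gamma^*$ is the least ordinal of $N_\alpha$ above
$y(k)$, so $\gamma^*\in Q_\varepsilon$. Hence
$\gamma=\sup(N_\delta\cap\gamma^*)\in Q_\varepsilon$.

Write $y(k)=c_\gamma(k,e'(k))$, where $\varepsilon'=\sup e'\in S^{j(\zeta)}$. Each
$e'(k)$ is in $Q_\varepsilon$, so $\varepsilon'\le\varepsilon$. As
$j(\zeta)\ne j(\xi)$, in fact $\varepsilon'<\varepsilon$. Since
$2^\kappa\le\vartheta$, all subsequences of $\ell_{\varepsilon'}$ are in
$Q_\varepsilon$. So $\nu\in Q_\varepsilon$, a contradiction.
\end{proof}

\section{Thin models from frames}

\begin{Claim}\label{labels}
Assume $\lambda=\lambda^{<\kappa}$, $\chi>\kappa$, $\cf(\chi)\ge\kappa$ and
$\vartheta=2^{<\chi}+2^{|T|}\le\lambda\le2^\chi$. Then
$\vartheta^{<\kappa}=\vartheta$, and every $J$ as in \ref{thin} has a
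$\vartheta$--thin model.
\end{Claim}

\begin{proof}
The equality holds because $\cf(\chi)\ge\kappa$. Let $\sigma=\cf(\chi)$. Embed
$\lambda$ in ${}^\chi2$ and compare initial segments. This gives successively
finer equivalence relations $\sim_\alpha$ $(\alpha<\sigma)$ on $\lambda$, whose
intersection is equality, with $|\lambda/{\sim_\alpha}|^\kappa\le\vartheta$.

Let $L_i={}^{i+1}\lambda\times\omega$ and $L=\bigcup_{i<\kappa}L_i$. Put $(t,p)$ and
$(t',p')$ in the same \emph{$\alpha$--class} if $t,t'$ have the same length and
$t(k)\sim_\alpha t'(k)$ for all $k$. Order $L$ so that all classes are convex and
$(t,p)<(t,p+1)$; ordering points lexicographically by their sequences of classes,
and then by $p$, does this. Let $H\in\cS_\alpha$ if there is a finite bound on the
number of points of $H$ in an $\alpha$--class. Let $\cG_\alpha$ consist of the
increasing bijections between members of $\cS_\alpha$ which keep each point in
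its $\alpha$--class. These frames are related as \ref{tower} demands.

They are flexible. Given $H,h_1,\dots,h_n$, each $\alpha$--class $Z$ meeting $H$
gives a finite structure $(H\cap Z,<,h_1,\dots,h_n)$, and finitely many
isomorphism types occur. Assign to $x\in H\cap Z$ the pair consisting of this
type and the position of $x$ in $H\cap Z$. Let $r$ number these pairs
lexicographically. Fix an increasing $\omega$--sequence in each class, and let
$\iota(x,p)$ be the $p$-th term of the sequence in the class of $x$. Clause (a) of
\ref{frame}(2) holds because classes are convex. Clause (b) holds because $h_k$
keeps the class, hence the type, and is increasing.

For each $z\in\prod_{i<j}L_i$, $j\le\kappa$, take a tuple $a_z$ of constants whose
support is the range of $z$, and put $ha_z=a_{h\circ z}$. Let $\Gamma\supseteq T$
say, for $z,z'$ of length $>i$, that
\[ F_i(a_z)=F_i(a_{z'})\quad\text{iff}\quad z\rest(i+1)=z'\rest(i+1). \]
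It is invariant. It is consistent since, by \ref{funct}, we can choose distinct
imaginaries along the tree so that each branch is a copy of
$\langle b_i:i<\kappa\rangle$. Apply \ref{tower}.

For a $J$--set $V$ let $\hat V=L\cap(V\times\{0\})$. For all large $\alpha$ it has
at most one point in each $\alpha$--class: it suffices to separate, for each two
incomparable generators of $V$, their first different entries. The models
$M_{\hat V}$ have a $\kappa$--resplendent union of cardinality $\lambda$. The
sequences $z(i)=(\nu\rest(i+1),0)$ for $\nu\in J\cup{}^{\kappa>}\lambda$ give
\ref{thin}(2)(a).

To bound $\Ker(R)$, let $d\in M_{\hat V}^\eq\cap M_{\hat W}^\eq$ with $V\cap W=R$.
Write $d=\bar c/{\approx}=\bar c'/{\approx}$, where $\approx$ is a
$\emptyset$--definable equivalence relation and $\bar c,\bar c'$ are constants with
supports inside $\hat V,\hat W$ respectively. Choose $\alpha$ such that these
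constants occur in $\Gamma_\alpha$, and $\hat V\cup\hat W$ has at most one point in
each $\alpha$--class. Fix in advance a representative of each $\alpha$--class.
Record $\alpha$, $\approx$, the set of $\alpha$--classes meeting $\hat V$, and the
tuple obtained from $\bar c$ by moving $\hat V$ onto the representatives. There
are at most $\vartheta$ possible records, by
$|\lambda/{\sim_\alpha}|^\kappa\le\vartheta=\vartheta^{<\kappa}$ and \ref{tower}(c).

Suppose $d_1\in\Ker(R)$, presented by $V_1$ and $\bar c_1$, has the same record.
The class preserving bijection $h:\hat V\to\hat V_1$ takes $\bar c$ to $\bar c_1$,
and it fixes $\hat R=\hat V\cap\hat W$ pointwise. So
$h\cup{\rm id}_{\hat W}\in\cG_\alpha$. By invariance, $\bar c\approx\bar c'$ gives
$\bar c_1\approx\bar c'$, that is, $d_1=d$.
\end{proof}

\section{Thin models from ultrapowers}

In this section all models are taken with their imaginary sorts. Let
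$\theta_0=|T|+2^\kappa$ and $\theta=2^{\theta_0}$. Let $U_0$ be a regular ultrafilter
on $\theta_0$, and let $U=U_0\otimes U_0$, so that $N^U=(N^{U_0})^{U_0}$. We use two
properties of $U$.
\begin{enumerate}
\item[(U1)] For any structure $N$, a finitely satisfiable set of at most
$\theta_0$ formulas over $N$ is realized in $N^U$.
\item[(U2)] If $N\models T$, $Z=\acl(Z)\subseteq N$, $|Z|\le\theta_0$, and $p$ is a
complete type over $Z$ in at most $\theta_0$ variables, then the non-forking
extension of $p$ to $N$ is realized in $N^U$.
\end{enumerate}
[Why (U2)? The first ultrapower contains an infinite Morley sequence of $p$, and
the second realizes its average type.]

\begin{Definition}\label{iter}
Fix a set $P$, and a well ordering of $[P]^{<\omega}$ extending inclusion. Let
$\langle v_\beta:\beta<\Lambda\rangle$ consist of $\theta^+$ consecutive
\emph{rounds}, each listing $[P]^{<\omega}$ in this order. So each round begins
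with $\emptyset$. Given $N\models T$ of cardinality $\le\theta$, define for
$X\subseteq P$:
\[
A^0_X=N,\qquad
A^{\beta+1}_X=\begin{cases}(A^\beta_X)^U&\text{if }v_\beta\subseteq X,\\
A^\beta_X&\text{otherwise,}\end{cases}
\]
with unions at limits. Put $A_X=A^\Lambda_X$. Under the natural embeddings these
are elementary submodels of $A_P$, increasing with $\beta$ and $X$.

For families of subsets of $P$ write $A_\cV=\bigcup_{V\in\cV}A_V$, and similarly
for other indexed families. Let $\cV\wedge\cW=\{V\cap W:V\in\cV,\ W\in\cW\}$ and
$\cV\wedge X=\cV\wedge\{X\}$.
\end{Definition}

If $|X|\le\kappa$, at most $\kappa$ steps of each round change $A^\beta_X$, so
$|A_X|\le\theta^+$.

\begin{Claim}\label{push}
Let $\langle C_X:X\subseteq P\rangle$ be an elementary increasing family of models
with $C_\cV\ind{C_{\cV\wedge\cW}}C_\cW$ for all non-empty $\cV,\cW$. Suppose
$\varphi(d_1,\dots,d_n,c)$ holds, with tuples $d_l$ from $C_{Y_l}$ and $c$ from
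$C_X$. Then $\varphi(d'_1,\dots,d'_n,c)$ holds for some $d'_l$ from
$C_{Y_l\cap X}$.
\end{Claim}

\begin{proof}
We may assume that the $Y_l$ are distinct, closed under intersection, and listed
in an order extending inclusion. Expand $C_X$ by predicates for the
$C_{Y_l\cap X}$. By induction on $l$ we extend the identity on $C_X$ to a
$\tau$--elementary map sending $C_{Y_l}$ into the $l$-th predicate of an
elementary extension of this structure.

The type of $C_{Y_l}$ over the previous domain does not fork over
$C_{Y_l\cap X}\cup\bigcup_{k<l}C_{Y_l\cap Y_k}$. This set is already mapped into
the $l$-th predicate, which is a model. So the image of the type is finitely
satisfiable in that predicate, and we realize it there in a further elementary
extension. At the end, return to $C_X$ by elementarity.
\end{proof}

\begin{Claim}\label{indep}
For non-empty $\cV,\cW$ and $\beta\le\gamma\le\Lambda$:
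\begin{enumerate}
\item $A^\gamma_\cV\ind{A^\beta_\cV}A^\beta_P$;
\item $A^\beta_\cV\ind{A^\beta_{\cV\wedge\cW}}A^\beta_\cW$.
\end{enumerate}
\end{Claim}

\begin{proof}
1) By {\L}o\'s's theorem and induction on $\gamma$, the type of $A^\gamma_\cV$ over
$A^\beta_P$ is finitely satisfiable in $A^\beta_\cV$.

2) We use induction on $\beta$. The case $\beta=0$ is trivial, and limits follow
by finite character. At a successor, by finite character and transitivity, we may
take $\cV$ finite and $\cW=\{X\}$. Write $C_Y=A^\beta_Y$, $C'_Y=A^{\beta+1}_Y$ and
$C^*_Y=(C_Y)^U$. If $v_\beta\not\subseteq X$ then $C'_X=C_X$, and we combine
$C_X\ind{C_{\cV\wedge X}}C_\cV$ with part (1).

So let $v_\beta\subseteq X$ and $\cY=\{Y\in\cV:v_\beta\subseteq Y\}$. Then
\[
C'_X=C^*_X,\qquad C'_\cV=C^*_\cY\cup C_\cV,\qquad
C'_{\cV\wedge X}=C^*_{\cY\wedge X}\cup C_{\cV\wedge X}.
\]
By \ref{push} applied in each coordinate, the type of $C^*_\cY$ over $C^*_X$ is
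finitely satisfiable in $C^*_{\cY\wedge X}$. Hence
$C^*_\cY\ind{C'_{\cV\wedge X}}C^*_X$. By induction
$C_\cV\ind{C_\cY C_{\cV\wedge X}}C_X$, and as in part (1)
$C_\cV\ind{C_\cY C_X}C^*_\cY C^*_X$. These two give
$C_\cV\ind{C^*_\cY C_{\cV\wedge X}}C^*_X$. By transitivity
$C'_\cV\ind{C'_{\cV\wedge X}}C'_X$.
\end{proof}

\begin{MainClaim}\label{unique}
Let $\langle A_X\rangle$ and $\langle B_X\rangle$ be built as in \ref{iter} from
two models of $T$. Let $\cL\subseteq[P]^{\le\kappa}$ be an ideal and $H\in\cL$.
Every elementary map $f_*$ from a subset of $A_H$ of cardinality $\le\theta$ into
$B_H$ extends to an isomorphism of $A_\cL$ onto $B_\cL$.
\end{MainClaim}

\begin{proof}
\underline{Stage A: reduction to one set.}
List the members of $\cL$ which include $H$ as $X_\alpha$, with $X_0=H$. Let
$\cD_\alpha=\{V:H\subseteq V\subseteq X_\beta\text{ for some }\beta<\alpha\}$. We
build an increasing continuous chain of elementary maps $f_\alpha\supseteq f_*$ on
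$\acl(A_{\cD_\alpha}\cup\Dom(f_*))$, with $f_\alpha[A_V]=B_V$ for
$V\in\cD_\alpha$.

Given $f_\alpha$, let $X=X_\alpha$, $\cP=\{V:H\subseteq V\subseteq X\}$ and
$\cD=\cD_\alpha\cap\cP$. So $|\cP|\le\theta_0$. It suffices to extend
$f_\alpha\rest\acl(A_\cD\cup\Dom(f_*))$ to an elementary map taking $A_V$ onto
$B_V$ for all $V\in\cP$. Indeed, for $\alpha>0$ we have
$A_X\ind{A_\cD}A_{\cD_\alpha}$ and the same for $B$, so by stationarity the union
of this map with $f_\alpha$ is elementary.

\underline{Stage B: approximations.}
Let $D_V\subseteq A_V$ $(V\in\cP)$ increase with $V$, and write $D$ also for
$D_X$. Call the family \emph{pure} if $D\ind{D_\cV}A_\cV$ for every non-empty
$\cV\subseteq\cP$; it is enough to check finite $\cV$. Purity in $B$ is defined in
the same way. An \emph{approximation} consists of pure families $D$ in $A$ and $E$
in $B$, and an elementary $f:\acl(D)\to\acl(E)$, such that:
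\begin{enumerate}
\item[(a)] $f[D_V]=E_V$ for $V\in\cP$;
\item[(b)] $D_V=A_V$ and $E_V=B_V$ for $V\in\cD$;
\item[(c)] $|D\setminus A_\cD|\le\theta$.
\end{enumerate}
We start from $D_H=\Dom(f_*)$ if $\alpha=0$. Otherwise we start from
$D_V=A_{\cD\wedge V}$, which is pure by \ref{indep}(2). Approximations are closed
under increasing unions of length $<\theta^+$. So a back-and-forth of length
$\theta^+$ finishes the proof once we show the following and its symmetric
version.
\begin{enumerate}
\item[$\boxplus$] For $d\in A_X$, each approximation extends to one in which
$d\in D_V$ for all $V\in\cP$ with $d\in A_V$.
\end{enumerate}

\underline{Stage C: one step.}
Take $Q\prec\cH(\Theta)$ of cardinality $\theta_0$, with $\theta_0+1\subseteq Q$,
containing $d$ and all the objects above. So $\cP\subseteq Q$. Put
$C_V=A_V\cap Q$, $C=C_X$, $D^0_V=D_V\cap Q$ and $E^0_V=f[D^0_V]$. By local
character, $C\ind{Z\cap Q}Z$ for every $Z\subseteq A_X$ which belongs to $Q$. Hence
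$C$ is pure, $D^0$ is pure because $D$ is, and
\begin{equation}\label{e1}
C\ind{D^0C_\cV}DA_\cV\qquad\text{for finite, possibly empty, }\cV\subseteq\cP.
\end{equation}
From \eqref{e1} and the purity of $D$, the family $D_V\cup C_V$ is pure. Moreover
\begin{equation}\label{e2}
C_V\ind{D^0_VC_{\cV\wedge V}}D^0C_\cV .
\end{equation}
[Why? The purity of $C$ and \ref{indep}(2) give
$C_V\ind{C_{\cV\wedge V}}C_\cV$. The purity of $D^0$, for $\cV\cup\{V\}$, gives
$C_V\ind{D^0_VC_\cV}D^0$.]

Let $\beta_0$ be the start of a round, so late that
$E^0_V\subseteq B^{\beta_0}_V$ for all $V\in\cP$ and
$E\setminus B_\cD\subseteq B^\circ$, where $B^\circ=B^{\beta_0}_X$. We shall find a
map $g$ on $C$ such that:
\begin{enumerate}
\item[(i)] $g$ is elementary and extends $f\rest\acl(D^0)$;
\item[(ii)] $g[C_V]\subseteq B_V$ for $V\in\cP$;
\item[(iii)] $g[C]\ind{E^0g[C_\cV]}B_\cV B^\circ$ for all finite, hence for all,
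$\cV\subseteq\cP$.
\end{enumerate}
This suffices. Note that $C_\cD\subseteq D^0$ and $E\subseteq B_\cD\cup B^\circ$.
So (iii) for $\cD$ gives $g[C]\ind{E^0}E$, while $C\ind{D^0}D$ by \eqref{e1}. By
stationarity $f\cup g$ is elementary. Next, (iii) for $\cV\cup\cD$ gives
$g[C]\ind{Eg[C_\cV]}B_\cV$. With the purity of $E$, this shows that the family
$E_V\cup g[C_V]$ is pure. Extending $f\cup g$ to algebraic closures proves
$\boxplus$.

\underline{Stage D: finding $g$.}
Let $\beta_1$ be the start of the next round. Let $\mathfrak N$ be
$B^{\beta_1}_X$ with predicates for $B^\circ$ and for all $B^{\beta_1}_V$,
$V\in\cP$. With these predicates in place of $B^\circ$ and the $B_V$, demands
(i)--(iii) are expressed by $\theta_0$ first order formulas over $\mathfrak N$ in
the unknowns $g(c)$, $c\in C$. For (iii), take a finite tuple $c$ from $C$ and a
formula $\varphi(x,y)$. Let $\psi(y,c')$ be the $\varphi$--definition of the strong
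type of $c$ over $D^0C_\cV$, where $c'\in\acl(D^0C_\cV)\subseteq C$. We require
$\varphi(g(c),y)\leftrightarrow\psi(y,g(c'))$ for all tuples $y$ from the union of
the finitely many predicates concerned.

Suppose this set of formulas is finitely satisfiable in $\mathfrak N$. By (U1) it
is realized in $\mathfrak N^U$. As $v_{\beta_1}=\emptyset$, the predicates of
$\mathfrak N^U$ are the $B^{\beta_1+1}_V$ and a superset of $B^\circ$. So we get
(i), (ii), and (iii) with $B^{\beta_1+1}_\cV$ in place of $B_\cV$. Then
\ref{indep}(1) and transitivity give (iii) itself.

It remains to prove finite satisfiability. Let $\cB\subseteq\cP$ be a finite
Boolean algebra with bottom $H$ and top $X$, containing all the sets mentioned in
a given finite set of demands. Choose one point outside $H$ in each atom. Let
$v(V)$ be the set of chosen points in $V$. For $V,W\in\cB$ we have
$v(V)\subseteq W$ iff $V\subseteq W$.

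We run through the round from $\beta_0$ to $\beta_1$, starting with
$g=f\rest\acl(D^0)$ and keeping the domain of $g$ algebraically closed. At the
step $\beta$ with $v_\beta=v(V)$ we treat $V\in\cB$. Let $\cU$ be the set of
members of $\cB$ treated earlier; then $\cU\wedge V\subseteq\cU$. So
$Z=\acl(D^0_VC_{\cU\wedge V})$ is already mapped into $B^\beta_V$. By (U2) and
\ref{indep}(1) there is a copy $g[C_V]\subseteq B^{\beta+1}_V$ of $C_V$ over $g[Z]$
with
\begin{equation}\label{e3}
g[C_V]\ind{g[Z]}B^\beta_P .
\end{equation}
By \eqref{e2} and stationarity, the extended map is elementary. At the end of the
round $g$ is defined on $C=C_X$, and (i) holds, as does (ii) for $V\in\cB$.

Fix $\cV\subseteq\cB$. At time $\beta$, let $G$ be the union of $E^0$ and the sets
$g[C_V]$ defined so far. Let $G'$ be the union of those $g[C_V]$ for which $V$ is
included in a member of $\cV$. We show by induction on
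$\beta\in[\beta_0,\beta_1]$ that
\[ G\ind{E^0G'}B^\beta_\cV B^\circ . \]
This is trivial at $\beta_0$, and passes through limits. By \ref{indep}(1) it
survives replacing $B^\beta_\cV$ by $B^{\beta+1}_\cV$, for the old $G$ and $G'$.
Suppose that step $\beta$ treats $V$. If $V$ is included in a member of $\cV$,
then $g[C_V]\subseteq B^{\beta+1}_\cV$ is added to both $G$ and $G'$, which is
harmless. If not, then $B^{\beta+1}_\cV=B^\beta_\cV$, and we use \eqref{e3} and
transitivity. At $\beta_1$ we obtain (iii) for $\cV$ in $\mathfrak N$.
\end{proof}

\begin{Claim}\label{large}
If $\lambda=\lambda^{<\kappa}\ge\theta^+$, every $J$ as in \ref{thin} has a
$\theta^+$--thin model.
\end{Claim}

\begin{proof}
Let $P=J\cup{}^{\kappa>}\lambda$, and let $\cL$ be the ideal of subsets of
$J$--sets. Put $M=A_\cL$ and $M_V=A_V$. Then $|M|\le\lambda$. By \ref{indep}(2),
$\Ker(R)=A_R$, which has cardinality $\le\theta^+$.

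Let $\bar c\in{}^{\kappa>}M$, and let $T'\supseteq{\rm Th}(M,\bar c)$ be consistent
with fewer than $\kappa$ new symbols. Choose $H\in\cL$ with $\bar c$ in $A_H$.
Build $\langle B_X\rangle$ from the $\tau$--reduct of a model of $T'$ of
cardinality $\le\theta$. Ultrapowers and directed unions commute with reducts, so
$B_\cL$ expands to a model of $T'$. By \ref{unique} there is an isomorphism of $M$
onto $B_\cL$ taking $\bar c$ to the corresponding constants. So $M$ is
$\kappa$--resplendent.

Choose $b_t\in A_{[t]}$ by induction on the length of $t$, so that along each
branch we get a copy of $\langle b_i:i<\kappa\rangle$. The type required of $b_t$
is not algebraic. At a late step $\beta$ with $v_\beta=\{t\}$, use (U2) to realize
it in $A^{\beta+1}_{[t]}\setminus A^\beta_P$. This step does not change
$A^\beta_{P\setminus\{t\}}$, so \ref{indep}(1) gives
$b_t\notin A_{P\setminus\{t\}}$. Hence the $b_t$ of a given length are distinct,
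and $|M|=\lambda$. Lastly, (U1) gives $a_\eta$ in $A_{[\eta]}$ for each
$\eta\in J$.
\end{proof}

\begin{Conclusion}\label{exist}
If $2^{|T|}\le\lambda=\lambda^{<\kappa}<\lambda^\kappa$ and $\lambda$ is not
exceptional, then the assumptions of \ref{many} hold for some $\vartheta$.
\end{Conclusion}

\begin{proof}
As $\lambda<\lambda^\kappa$, the cardinal $\lambda$ is not $\theta^+$, and is not
$2^\nu$ for any $\nu\ge\kappa$. In particular $\lambda>2^{|T|}\ge2^\kappa$. If
$\lambda>2^{2^\kappa}$, then $\lambda>\theta^+$ and we use \ref{large}.

Otherwise let $\chi$ be least with $2^\chi\ge\lambda$. Then
$\kappa<\chi\le2^\kappa$ and $2^{<\chi}\le\lambda$. If $\cf(\chi)<\kappa$, then
$2^\chi=(2^{<\chi})^{\cf(\chi)}\le\lambda$, so $\lambda=2^\chi$, which is excluded.
Thus $\cf(\chi)\ge\kappa$.

Suppose $2^{<\chi}=\lambda$. Then $\cf(\lambda)=\cf(\chi)$, and
$\nu^\kappa<\lambda$ for all $\nu<\lambda$. As $\lambda<\lambda^\kappa$, we get
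$\cf(\chi)=\kappa$, and so $\chi<2^\kappa$ by K\"onig's theorem. This makes
$\lambda$ exceptional. Hence $2^{<\chi}+2^{|T|}<\lambda$, and we use \ref{labels}.
\end{proof}

\end{document}
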